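\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Gr\"unbaum's inequality for convex measures:\\ beyond the barycenter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By Gr\"unbaum's inequality, every convex body has a point such that each half-space containing it captures at least $1/e$ of the volume. The known extensions to $s$-concave probability measures use the barycenter, and they break down at $s=-1$. We show that, with a different point, a dimension-free inequality holds for every $s>-\infty$. This answers a question of Nagy, Sch\"utt and Werner. Our main result identifies the optimal constant: as $s\to-\infty$, uniformly in the dimension $n$, it equals
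\[
(1+o(1))\max\left\{\frac1{n+1},\ \frac{(\log\log|s|)^2}{2\log|s|}\right\}.
\]
In particular, the optimal constant over all convex measures on $\R^n$ is $1/(n+1)$. We also prove a sharp inequality at an explicit substitute for the barycenter, and we show that the constant $1/e$ fails as soon as $s<-1$.
\end{abstract}

\tableofcontents

{\renewcommand\thefootnote{}\footnotetext{Keywords: Gr\"unbaum's inequality, convex measures, half-space depth, centerpoint, heavy tails.}}

\section{Introduction}

Let $K\subset\R^n$ be a convex body and let $H^-$ be a closed half-space containing its barycenter. Gr\"unbaum \cite{Gr60} proved that
\begin{equation}\label{eq:grun}
\frac{\vol_n(K\cap H^-)}{\vol_n(K)}\geq\left(\frac n{n+1}\right)^n\geq\frac1e .
\end{equation}
To compare this with the situation for a general probability measure $\mu$ on $\R^n$, define the \emph{depth} of a point and the \emph{maximal depth} by
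\[
D_\mu(x)=\inf\{\mu(H^-): H^-\text{ a closed half-space},\ x\in H^-\},\qquad \Pi(\mu)=\max_{x\in\R^n}D_\mu(x).
\]
The maximum exists because $D_\mu$ is upper semi-continuous and vanishes at infinity. The centerpoint theorem of Neumann, Rado and Gr\"unbaum \cite{Neu45,Rad46,Gr60} gives
\begin{equation}\label{eq:rado}
\Pi(\mu)\geq\frac1{n+1},
\end{equation}
and no more is true in general. The point of \eqref{eq:grun} is that convexity removes the dependence on the dimension. We ask how much convexity is needed for this.

The natural scale is Borell's. A Radon measure $\mu$ is \emph{$s$-concave}, $s\in[-\infty,0]$, if
\[
\mu((1-\lambda)A+\lambda B)\geq\big((1-\lambda)\mu(A)^s+\lambda\mu(B)^s\big)^{1/s}
\]
for all $\lambda\in[0,1]$ and all compact sets $A,B$ of positive measure. The right-hand side is read as the geometric mean for $s=0$ (log-concave measures) and as the minimum for $s=-\infty$ (\emph{convex measures}). The class grows as $s$ decreases. We set
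\[
G(n,s)=\inf\{\Pi(\mu):\mu\text{ an $s$-concave probability measure on }\R^n\},\qquad G(s)=\inf_{n\geq1}G(n,s).
\]
Restriction to a convex set preserves $s$-concavity. Hence $G(n,s)$ is also the best constant in the following form of \eqref{eq:grun}: if $\mu$ is $s$-concave and $K$ is convex with $0<\mu(K)<\infty$, then there is a point such that $\mu(K\cap H^-)\geq G(n,s)\mu(K)$ for all $H^-$ containing it.

For $s>-1$, the barycenter of $\mu$ has depth at least $(1+s)^{-1/s}$. Results of this kind are due to Caplin and Nalebuff \cite{CN91}, Lov\'asz and Vempala \cite{LV07} and Bobkov \cite{Bob10}; see also \cite{MSZ18,BOS24} and the survey \cite{NSW19}. Recently, Fradelizi, Langharst, Liu, Mar\'in Sola and Tang \cite{FLLMT} gave a short proof and characterized the equality cases. The bound tends to $0$ as $s\to-1$. For $s\leq-1$ the barycenter need not exist, and it can have arbitrarily small depth when it does \cite[Proposition~1.5]{FLLMT}. A replacement for convex measures on the real line is given in \cite[Theorem~1.2]{FLLMT}. In higher dimensions, Nagy, Sch\"utt and Werner \cite[Problem~2]{NSW19} asked whether $\Pi(\mu)$ admits any non-trivial lower bound when $s\leq-1$.

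Our main result answers this question and determines the best bound asymptotically, in all dimensions at once.

\begin{thm}\label{t:main}
There are absolute constants $C,s_0>0$ such that, for every $s\in(-\infty,-s_0]$ and every $n\geq1$,
\[
G(n,s)=(1+\vartheta)\max\left\{\frac1{n+1},\ \frac{(\log\log|s|)^2}{2\log|s|}\right\},
\qquad\text{where}\quad |\vartheta|\leq C\,\frac{\log\log\log|s|}{\log\log|s|}.
\]
\end{thm}

Letting $n\to\infty$ or $s\to-\infty$, and using \eqref{eq:rado} and the monotonicity of $G(n,s)$ in $s$, we obtain the two extreme regimes.

\begin{cor}\label{c:regimes}
One has $G(s)>0$ for every $s\in(-\infty,0]$, and
\[
G(s)\sim\frac{(\log\log|s|)^2}{2\log|s|}\quad\text{as }s\to-\infty .
\]
On the other hand, $G(n,-\infty)=\frac1{n+1}$ for every $n$.
\end{cor}

Thus Gr\"unbaum's phenomenon persists on the whole of Borell's scale except its endpoint, where convex measures are no better than arbitrary ones. In high dimension, the transition between the two regimes takes place at $\log|s|\sim\frac12n\log^2n$.

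The proof of Theorem~\ref{t:main} does not exhibit the deep point. Our second result gives an explicit point, with a smaller constant, for every finite $s\leq-1$. We write $\Gamma(\alpha,1)=\int_1^\infty x^{\alpha-1}e^{-x}dx$.

\begin{thm}\label{t:escort}
Let $s\in(-\infty,-1]$ and $\alpha=-1/s$, and let $\mu$ be an $s$-concave probability measure on $\R^n$ with density $\psi$. Then the point
\[
g_{\mu,s}=\frac{\int_{\R^n}x\,\psi(x)^q\,dx}{\int_{\R^n}\psi(x)^q\,dx},\qquad q=\frac{n+2}{n+\alpha},
\]
is well defined, and every closed half-space $H^-$ containing it satisfies
\begin{equation}\label{eq:escort}
\mu(H^-)\geq\frac{\Gamma(\alpha,1)}{\Gamma(\alpha)}\geq\frac1{5|s|}.
\end{equation}
For each $s$, the constant $\Gamma(\alpha,1)/\Gamma(\alpha)$ is the best one that does not depend on $n$.
\end{thm}

Note that $g_{\mu,s}$ is the usual barycenter when $\mu$ is uniform on a convex body. At $s=-1$ the constant in \eqref{eq:escort} is $1/e$. So the degeneration of $(1+s)^{-1/s}$ is only a defect of the barycenter. Nevertheless, $s=-1$ is a true threshold.

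\begin{prop}\label{p:threshold}
One has $G(s)=1/e$ for $-1\leq s\leq0$, and $G(s)<1/e$ for $s<-1$.
\end{prop}

We do not know the exact value of $G(s)$ for any finite $s<-1$. Since our bounds are dimension-free, they pass to infinite dimensions.

\begin{cor}\label{c:banach}
Let $s\in(-\infty,0]$ and let $\mu$ be an $s$-concave Radon probability measure on a real Banach space. Then there is a point such that every closed half-space containing it has measure at least $G(s)$.
\end{cor}

Let us explain informally where the formula in Theorem~\ref{t:main} comes from. For large $|s|$, an $s$-concave measure behaves like a mixture of uniform measures on nested convex bodies whose volumes range over a factor $|s|$. Choosing the heaviest group of bodies with comparable volumes suggests the depth $1/\log|s|$. However, log-concavity prevents a half-space from forgetting a body that it has captured. In a body $e^r$ times larger, its defining functional has either a heavy positive tail or a markedly negative mean. Balancing these effects produces the sum $\sum_{r\leq\log|s|}\frac{\log r}r\sim\frac12(\log\log|s|)^2$.

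Three of our tools are classical. The first is the passage to finitely many half-spaces covering $\R^n$, as in the proofs of \eqref{eq:rado}. The second is the homogenization of a convex density, which is closely related to the bodies of Ball \cite{Bal88} and Bobkov \cite{Bob10}; see also \cite{CFPP15}. The third is the comparison of a log-concave law with the exponential law through its quantile function, familiar from reliability theory \cite{BP75}.

The paper is arranged in the following way. Section~\ref{sec:one} contains three inequalities on the real line. In Section~\ref{sec:higher} we lift an $s$-concave measure to a convex body in $\R^{n+1}$, and prove \eqref{eq:escort} and Corollary~\ref{c:banach}. Section~\ref{sec:proof} contains the proof of Theorem~\ref{t:main}. In Section~\ref{sec:pareto}, the Pareto measure provides the sharpness in Theorem~\ref{t:escort} and Proposition~\ref{p:threshold}.

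\section{One dimensional results}\label{sec:one}

Throughout, $C$ and $c$ denote positive absolute constants whose values may change from line to line. We write $x^\pm=\max\{\pm x,0\}$ and $\log^+x=(\log x)^+$.

We use two standard facts about a real random variable $X$ with a log-concave density. Its tail function $x\mapsto\Pb(X\geq x)$ is log-concave, and $\Pb(X\geq\E X)\geq1/e$ \cite[Lemma~5.4]{LV07}.

\begin{lem}\label{l:tail}
Let $X$ have a log-concave density, and set $m=\E X$ and $p=\Pb(X\geq0)$.
\begin{enumerate}
\item If $m\geq0$, then $p\geq1/e$ and $\Pb\big(X\geq\E[X\mid X\geq0]\big)\geq e^{-2}$.
\item If $p<1/(2e)$, then $m<0$ and $\E|X|\leq2|m|$.
\item If $p<1/e$ and $\Pb(X\geq a)\geq e^{-1-r}$ for some $a,r>0$, then $m<0$ and $a\log\frac1{ep}\leq r|m|$.
\end{enumerate}
\end{lem}

\begin{proof}
For the first item, apply the bound $1/e$ to $X$, and then to $X$ conditioned on $\{X\geq0\}$. If $p<1/e$, then $m<0$ by the first item. Log-concavity of the tail at the points $m<0\leq x$ then gives
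\[
\Pb(X\geq x)\leq p\,(ep)^{x/|m|}.
\]
Taking $x=a$ yields the third item. If $p<1/(2e)$, integrating in $x$ gives $\E X^+\leq|m|/(2e\log2)\leq|m|/2$. The second item follows from $\E|X|=|m|+2\E X^+$.
\end{proof}

\begin{lem}\label{l:weight}
Let $\alpha\in(0,1]$, and let $T>0$ be a random variable with a log-concave density. If $B$ is an event with $\Pb(B)\geq1/e$, then
\[
\E\big[T^{\alpha-1}\chi_B\big]\geq\frac{\Gamma(\alpha,1)}{\Gamma(\alpha)}\,\E\, T^{\alpha-1}.
\]
\end{lem}

\begin{proof}
Define $\Psi:(0,\infty)\to(0,\infty)$ by $\Pb(T\geq\Psi(x))=e^{-x}$. By scaling, we may assume $\Psi(1)=1$. Since $(T^{\alpha-1}-1)(\chi_B-\chi_{\{T\geq1\}})\geq0$ and $\Pb(B)\geq\Pb(T\geq1)$, it suffices to consider $B=\{T\geq1\}$.

The function $\Psi$ is the inverse of an increasing convex function, so it is concave. As it is also positive, $\Psi(x)\geq x$ on $(0,1]$ and $\Psi(x)\leq x$ on $[1,\infty)$. Therefore
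\[
\E\big[T^{\alpha-1}\chi_{\{T\geq1\}}\big]=\int_1^\infty\Psi(x)^{\alpha-1}e^{-x}dx\geq\Gamma(\alpha,1).
\]
In the same way, $\E[T^{\alpha-1}\chi_{\{T<1\}}]\leq\Gamma(\alpha)-\Gamma(\alpha,1)$. These two bounds give the claim.
\end{proof}

The next lemma is the source of the constant $\frac12$ in the lower bound of Theorem~\ref{t:main}.

\begin{lem}\label{l:average}
Let $\ell$ be larger than an absolute constant, and let $L=e^\ell$. Let $\pi$ be an atomless measure on a Borel set $U\subset\R$, with total mass $\kappa\in[1-4/\ell,1]$. Suppose that
\begin{enumerate}
\item $\omega:U\to\R$ is non-decreasing and $\sup\omega-\inf\omega\leq L+2\ell$;
\item $S:U\to(0,\infty)$ is measurable and $\sup S\leq e^{\ell^4}\inf S$;
\item $Q:U\times U\to(0,\infty)$ is measurable and $\int_UQ(t,t')\,d\pi(t')\leq4\ell^2/L$ for every $t$.
\end{enumerate}
Then
\begin{equation}\label{eq:average}
\iint_{t<t'}\frac{S(t)}{S(t')}\cdot\frac{\log^+(1/Q(t,t'))}{2+\omega(t')-\omega(t)}\,d\pi(t)\,d\pi(t')\geq\frac{\ell^2-C\ell\log\ell}{2L}.
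\end{equation}
\end{lem}

\begin{proof}
Passing to quantiles, we may assume that $\pi$ is the Lebesgue measure on $(0,\kappa)$. Write $t'=t+h$, and keep only $h\in[\ell/L,\ell^{-5}]$. Set
\[
\bar Q(h)=\int_0^{\kappa-h}Q(t,t+h)\,dt,\qquad E_h=\{t\in(0,\kappa-h):Q(t,t+h)\leq\ell^5\bar Q(h)\}.
\]
Then $\int\bar Q(h)\,dh\leq4\ell^2/L$. By Markov's inequality, $E_h$ misses a part of $(0,\kappa-h)$ of length at most $\ell^{-5}$. In particular $|E_h|\geq1-5/\ell$.

For a bounded function $f$, the integral of $f(t+h)-f(t)$ over $(0,\kappa-h)$ telescopes, and is at most $h(\sup f-\inf f)$. Applying this to $\log S$ and to $\omega$, we find
\begin{align*}
\int_{E_h}\log\frac{S(t+h)}{S(t)}\,dt&\leq h\ell^4+\ell^{-5}\ell^4\leq\frac2\ell,\\
\int_{E_h}\big(2+\omega(t+h)-\omega(t)\big)\,dt&\leq2+h(L+2\ell)\leq\Big(1+\frac3\ell\Big)hL.
\end{align*}
Jensen's inequality, first for the exponential and then for the logarithm, gives
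\[
\int_{E_h}\frac{S(t)}{S(t+h)}\cdot\frac{dt}{2+\omega(t+h)-\omega(t)}\geq\frac{|E_h|^2\exp\big(-\frac2{\ell|E_h|}\big)}{(1+3/\ell)hL}\geq\frac{1-C/\ell}{hL}.
\]
Hence the left-hand side of \eqref{eq:average} is at least
\[
\frac{1-C/\ell}L\int_{\ell/L}^{\ell^{-5}}\log\frac1{\ell^5\bar Q(h)}\,\frac{dh}h .
\]
Now use $\log(1/x)\geq-x$ with $x=hL\bar Q(h)/\ell^2$. The last integral is at least
\[
\int_{\ell/L}^{\ell^{-5}}\log\frac{hL}{\ell^7}\,\frac{dh}h-\frac L{\ell^2}\int\bar Q(h)\,dh\geq\frac{(\ell-12\log\ell)^2-(6\log\ell)^2}2-4,
\]
which completes the proof.
\end{proof}

\section{Results in higher dimensions}\label{sec:higher}

From now on, $s=-1/\alpha$ with $\alpha\in(0,1]$, unless stated otherwise. We recall Borell's classification \cite{Bor74,Bor75}. A finite $s$-concave measure has a density on the affine hull of its support. A finite measure with a density on $\R^n$ is $s$-concave if and only if the density can be written as $V^{-(n+\alpha)}$ with $V:\R^n\to(0,\infty]$ convex. Moreover, linear images of $s$-concave probability measures are $s$-concave.

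If $\mu$ is carried by an affine subspace, then depth may be computed inside that subspace, and points outside it have depth zero. So, when proving lower bounds, we may assume that $\mu$ has a density on $\R^n$ with $n\geq1$.

\begin{lem}\label{l:lift}
Let $\mu$ be an $s$-concave probability measure on $\R^n$ with a density. There is a convex body $K\subset[0,\infty)\times\R^n$ such that, if $(T,X)$ is uniformly distributed in $K$, then $\E T=1$, $\E X=g_{\mu,s}$, and
\begin{equation}\label{eq:lift}
\mu(B)=\frac{\E\big[T^{\alpha-1}\chi_B(X/T)\big]}{\E\,T^{\alpha-1}}\qquad\text{for every Borel set }B\subset\R^n.
\end{equation}
\end{lem}

\begin{proof}
Write the density as $V^{-(n+\alpha)}$, and let
\[
K_0=\{(t,y):t>0,\ tV(y/t)\leq1\}.
\]
This set is convex, because the perspective $tV(y/t)$ of $V$ is convex. For $\beta>0$ and a Borel function $f\geq0$, the substitution $y=tx$ gives
\begin{equation}\label{eq:polar}
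\int_{K_0}f(y/t)\,t^{\beta-1}\,dt\,dy=\frac1{n+\beta}\int_{\R^n}f(x)V(x)^{-(n+\beta)}dx.
\end{equation}
In particular $0<\int_{K_0}t^{\alpha-1}<\infty$, so $K_0$ has non-empty interior. If $K_0$ were unbounded, it would contain the sum of a ball and a ray. The integral of $t^{\alpha-1}$ over such a set diverges, since $\sum_jj^{\alpha-1}=\infty$. So $K_0$ is bounded.

Let $K$ be the dilate of $\overline{K_0}$ for which $\E T=1$. Dilations change neither the right-hand side of \eqref{eq:lift} nor $\E X/\E T$. Formula \eqref{eq:polar} with $\beta=\alpha$ gives \eqref{eq:lift}. With $\beta=2$, it shows that $g_{\mu,s}$ exists and equals $\E X/\E T$.
\end{proof}

An affine function $f$ on $\R^n$ corresponds to the linear function $Y(t,y)=tf(y/t)$ on $\R^{n+1}$. We regard linear functions on $\R^{n+1}$ as random variables on $K$. Thus $\mu\{f\geq0\}=\E[T^{\alpha-1}\chi_{\{Y\geq0\}}]/\E\,T^{\alpha-1}$.

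\begin{proof}[Proof of the inequalities in Theorem~\ref{t:escort}]
Write $H^-=\{f\geq0\}$. Then $\E Y=f(g_{\mu,s})\geq0$, so $\Pb(Y\geq0)\geq1/e$ by \eqref{eq:grun}. The first inequality in \eqref{eq:escort} is now Lemma~\ref{l:weight}. The second follows from $\Gamma(\alpha,1)\geq\int_1^\infty x^{-1}e^{-x}dx>1/5$ and $\Gamma(\alpha)=\Gamma(1+\alpha)/\alpha\leq1/\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:banach}]
Here $s\in(-\infty,0]$, and $G(s)>0$ by \eqref{eq:escort} and monotonicity. Since $\mu$ is Radon, there is a compact convex set $M$ with $\mu(M)>1-G(s)$. For each continuous linear functional $f$, the set
\[
M_f=\big\{x\in M:\mu\{f\geq f(x)\}\geq G(s)\big\}
\]
is closed. Given $f_1,\dots,f_n$, the image of $\mu$ under $F=(f_1,\dots,f_n)$ has a point of depth at least $G(s)$. This point lies in $F(M)$, since a half-space disjoint from $F(M)$ has measure less than $G(s)$. Thus $M_{f_1}\cap\dots\cap M_{f_n}\neq\emptyset$. By compactness, some point belongs to every $M_f$, and it has the required property.
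\end{proof}

We close this section with the dual description of small maximal depth.

\begin{lem}\label{l:cover}
If $\Pi(\mu)<\delta$, then there are non-constant affine functions $f_1,\dots,f_N$ with $\sum_if_i\equiv1$ and $\mu\{f_i\geq0\}\leq\delta$ for all $i$.
\end{lem}

\begin{proof}
Every point lies in an open half-space whose closure has measure less than $\delta$. The complement of a large cube is covered by $2n$ such half-spaces, and the cube is covered by finitely many. Write all of these as $\{f_i>0\}$. The system $f_i\leq0$ has no solution. By Farkas' lemma, a non-negative combination of the $f_i$ is identically $1$. Discard the terms with coefficient zero and rescale the others.
\end{proof}

\section{The proof of Theorem~\ref{t:main}}\label{sec:proof}

In this section
\[
L=\log|s|,\qquad\ell=\log L,\qquad\text{so that}\quad\alpha=e^{-L},
\]
and $\ell$ is larger than a suitable absolute constant.

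\subsection{The lower bound: preparation}

Let $\mu$ be an $s$-concave probability measure on $\R^n$ with a density. Suppose that $\Pi(\mu)<\delta$, where $1/L\leq\delta\leq\ell^2/L$. We shall prove that
\begin{equation}\label{eq:goal}
\delta\geq\Big(1-C\frac{\log\ell}\ell\Big)\frac{\ell^2}{2L}.
\end{equation}
Together with \eqref{eq:rado}, this gives the lower bound in Theorem~\ref{t:main}.

We need two standard estimates. A log-concave probability density $g$ on $\R^d$ is \emph{isotropic} if it has mean zero and identity covariance. In this case
\begin{equation}\label{eq:iso}
g\leq(Cd)^d,\qquad\text{and}\qquad g(z)\leq Ce^{-c|z|}\quad\text{if }d\leq2.
\end{equation}
The first bound is contained in \cite[Theorem~5.14]{LV07}. For $d\leq2$, the same theorem gives $g\geq c$ on the centered ball of radius $1/9$. Since $\int g=1$, log-concavity forces $g(z)\leq g(0)/e$ for $|z|\geq C$, and the second bound follows.

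Take $K$ and $(T,X)$ from Lemma~\ref{l:lift}, and take $f_1,\dots,f_N$ from Lemma~\ref{l:cover}. The corresponding linear functions satisfy $\sum_iY_i=T$. Let $A$ be the log-concave density of $T$, let $\sigma^2$ be the variance of $T$, and define the probability measure
\[
d\pi(t)=\frac{t^{\alpha-1}A(t)}{\E\,T^{\alpha-1}}\,dt .
\]
By Jensen's inequality, $\E\,T^{\alpha-1}\geq1$.

We only consider $t$ in the interior of the support of $A$. For such $t$, let $\Pb_t$ and $\E_t$ refer to the uniform distribution on the slice $K\cap\{T=t\}$. Put
\[
p_i(t)=\Pb_t(Y_i\geq0),\qquad m_i(t)=\E_tY_i,\qquad S(t)=\sum_im_i^+(t).
\]
We have $\sum_im_i(t)=t>0$. This and \eqref{eq:lift} give
\begin{equation}\label{eq:basic}
S(t)>0,\qquad\sum_im_i^-(t)\leq S(t),\qquad\int p_i\,d\pi\leq\delta .
\end{equation}

\begin{lem}\label{l:prep}
For $0<a<b$, one has $\pi([a,b])\leq C\delta(1+\log(b/a))$. Moreover, $A\leq C$ on $(0,1/2]$, one has $\sigma\geq c/L$, and the set
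\[
U_0=\{t\leq1/2:A(t)\geq\alpha/L\}
\]
satisfies $\pi(U_0)\geq1-1/\ell$.
\end{lem}

\begin{proof}
Suppose $\pi([a,2a])>0$. Since $\sum_iY_i=T$, some $Y_i$ is positive at the barycenter of $K\cap\{a\leq T\leq2a\}$. By \eqref{eq:grun}, the set $\{Y_i\geq0\}$ contains at least $1/e$ of the volume of this body. The weight $T^{\alpha-1}$ varies on it by a factor at most $2$, so $\pi([a,2a])\leq2e\delta$. Summing over dyadic intervals proves the first claim.

Next, $\pi((0,1/2]\setminus U_0)\leq\frac\alpha L\int_0^1t^{\alpha-1}dt=1/L$. Also $\pi([1/2,L])\leq C\ell^3/L$ by the first claim, and $\pi((L,\infty))\leq\Pb(T>L)\leq1/L$. Hence $\pi(U_0)\geq1-1/\ell$.

Finally, \eqref{eq:iso} applied to $(T-1)/\sigma$ gives $A(t)\leq C\sigma^{-1}e^{-c/(2\sigma)}\leq Ce^{-c/(4\sigma)}$ for $t\leq1/2$. So $A\leq C$ there. Taking $t\in U_0$ shows that $1/\sigma\leq CL$.
\end{proof}

\subsection{The lower bound: most slices have comparable size}

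The function $S$ measures the size of a slice as seen by the $Y_i$. We show that it cannot vary much. Otherwise the slices would expand in about $1/\delta$ independent directions, and there is not enough volume for that.

\begin{lem}\label{l:osc}
There is a Borel set $U\subset U_0$ with $\pi(U)\geq1-3/\ell$ and $\sup_US\leq e^{\ell^4}\inf_US$.
\end{lem}

\begin{proof}
Choose quantiles $0<S_0\leq S_1$ of $S$ on $U_0$ such that the sets
\[
U^-=U_0\cap\{S\leq S_0\}\qquad\text{and}\qquad U^+=U_0\cap\{S\geq S_1\}
\]
have measure at least $1/\ell$, while $U=U_0\cap\{S_0\leq S\leq S_1\}$ has measure at least $\pi(U_0)-2/\ell$. We must bound $R=S_1/S_0$.

\medskip
\noindent\emph{Step 1: choosing slices.} Let $I(t)=\{i:p_i(t)\geq1/(2e)\}$. By Lemma~\ref{l:tail}, $I(t)$ contains every $i$ with $m_i(t)\geq0$. By \eqref{eq:basic}, $\pi\{t:i\in I(t)\}\leq2e\delta$ for each $i$.

Let $k=\lfloor L/(100\ell^3)\rfloor$. Choose $t_0,t_1,\dots,t_k$ independently at random, $t_0$ according to $\pi$ conditioned on $U^-$, and the others according to $\pi$ conditioned on $U^+$. For fixed $i$ and $l$, the probability that $i\in I(t_l)$ is at most $2e\delta\ell\leq1/(16k)$. For $1\leq j\leq k$, set
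\[
N_j=\bigcup_{0\leq l\leq k,\ l\neq j}I(t_l),\qquad D_j=\sum_{i\in N_j}|m_i(t_j)|.
\]
The set $N_j$ is independent of $t_j$, and $\sum_i|m_i(t_j)|\leq2S(t_j)$. So the conditional expectation of $D_j$ given $t_j$ is at most $S(t_j)/8$. By Markov's inequality, $D_j\leq S(t_j)/4$ with probability at least $1/2$. We may therefore fix $t_0,\dots,t_k$ such that
\[
J=\{1\leq j\leq k:D_j\leq S(t_j)/4\}
\]
has at least $k/2$ elements.

\medskip
\noindent\emph{Step 2: many expanding directions.} For $j\in J$, let
\[
B_j=\{i\notin N_j:m_i(t_j)>0\},\qquad Z_j=\sum_{i\in B_j}Y_i .
\]
Since $B_j\subset I(t_j)\setminus N_j$, the sets $B_j$ are pairwise disjoint and disjoint from $I(t_0)$. Also $B_l\subset N_j$ for $l\neq j$. Consequently
\[
\E_{t_j}Z_j\geq S(t_j)-D_j,\qquad\sum_{l\in J\setminus\{j\}}|\E_{t_j}Z_l|\leq D_j .
\]
Let $Z=\sum_{j\in J}a_jZ_j$ and $\|a\|=\max_j|a_j|$. Considering an index $j$ with $|a_j|=\|a\|$, we get
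\[
\max_{j\in J}|\E_{t_j}Z|\geq\tfrac12S_1\|a\|.
\]
In particular, the $Z_j$ are linearly independent. On the other hand, the second item of Lemma~\ref{l:tail} and \eqref{eq:basic} give
\[
\E_{t_0}|Z|\leq\|a\|\sum_{i\notin I(t_0)}2m_i^-(t_0)\leq2S_0\|a\|.
\]
Thus every $Z$ in the span of the $Z_j$ satisfies
\begin{equation}\label{eq:expand}
\E_{t_0}|Z|\leq\frac4R\max_{j\in J}|\E_{t_j}Z|.
\end{equation}

\medskip
\noindent\emph{Step 3: comparing volumes.} Inside this span, consider the subspace defined by $\E Z=\E(TZ)=0$. Its dimension $d$ satisfies $cL/\ell^3\leq d\leq L$. Let $W_1,\dots,W_d$ be a basis of it which is orthonormal for the inner product $\E(ZZ')$. Then $((T-1)/\sigma,W_1,\dots,W_d)$ is an isotropic log-concave random vector. Below we use the versions of the densities given by volumes of sections of $K$. These are log-concave, and they restrict to the conditional densities on every slice.

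By \eqref{eq:iso} and Lemma~\ref{l:prep}, the density of $(T,W_l)$ at $(t,w)$ is at most $CLe^{-c|w|}$. For $t\in U_0$, the density of $W_l$ under $\Pb_t$ is therefore at most $CL^2e^{L-c|w|}$. Splitting the integral at $|w|=C'L$, with $C'$ a large constant, gives $\E_t|W_l|\leq CL$.

Now \eqref{eq:expand} yields $\E_{t_0}|W_l|\leq CL/R$ for every $l$. By Markov's inequality, $(W_1,\dots,W_d)$ lies in a fixed cube of side $CdL/R$ with $\Pb_{t_0}$-probability at least $1/2$. Integrate the density of $(T,W_1,\dots,W_d)$ over this cube at $T=t_0$, and use the first bound in \eqref{eq:iso}. We obtain
\[
\frac{e^{-L}}{2L}\leq\frac{A(t_0)}2\leq\frac{(C(d+1))^{d+1}}\sigma\left(\frac{CdL}R\right)^d\leq\frac{L^{Cd}}{R^d}.
\]
Hence $\log R\leq C\ell+2L/d\leq C\ell^3\leq\ell^4$.
\end{proof}

\subsection{The lower bound: comparing two slices}

Fix $t_*\in U$ with $t_*\geq\frac12\sup U$, and set
\[
\eta_0=e^{-2\ell^4},\qquad U'=U\cap(0,\eta_0t_*].
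\]
By Lemma~\ref{l:prep}, $\pi(U\setminus U')\leq C\delta\ell^4\leq1/\ell$. So $\pi(U')\geq1-4/\ell$. For $t<t'$ in $U'$, define
\[
\omega(t)=\log\sup_{\tau\leq t}A(\tau),\qquad r(t,t')=2+\omega(t')-\omega(t),\qquad\varphi_i(t')=\log^+\frac1{ep_i(t')+1/L}.
\]
Note that $0\leq\varphi_i\leq\ell$. The function $\omega$ is non-decreasing. On $U'$ it takes values between $-L-\ell$ and $C$, so its oscillation is at most $L+2\ell$. Furthermore,
\begin{equation}\label{eq:unimodal}
A(t')/A(t)\leq e^{\omega(t')-\omega(t)}.
\end{equation}
Indeed, either $A(t)=e^{\omega(t)}$, or else the log-concave function $A$ is non-increasing on $[t,\infty)$.

The next lemma is the precise form of the statement that a half-space cannot forget a slice that it has captured.

\begin{lem}\label{l:memory}
For all $t<t'$ in $U'$ and all $i$,
\[
(1-\eta_0)\,\frac{m_i^+(t)\,\varphi_i(t')}{r(t,t')}\leq p_i(t)\Big(m_i^-(t')+\eta_0\ell\,m_i^-(t_*)\Big).
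\]
\end{lem}

\begin{proof}
We drop the index $i$ and write $r=r(t,t')$. We may assume that $m(t)>0$ and $\varphi(t')>0$. In particular $p(t')<1/e$. Let
\[
a=\E_t[Y\mid Y\geq0]\geq\frac{m(t)}{p(t)}.
\]
By Lemma~\ref{l:tail}, $\Pb_t(Y\geq a)\geq e^{-2}$.

By the Brunn--Minkowski inequality, $F(\tau,b)=A(\tau)\Pb_\tau(Y\geq b)$ is log-concave as a function of two variables. Write $t'=(1-\eta)t+\eta t_*$, where $0<\eta\leq t'/t_*\leq\eta_0$, and put $a'=(1-\eta)a+\eta m(t_*)$. Then
\[
F(t',a')\geq\big(e^{-2}A(t)\big)^{1-\eta}\big(e^{-1}A(t_*)\big)^\eta\geq e^{-2}A(t)\Big(\frac\alpha{CL}\Big)^{\eta_0}\geq e^{-3}A(t).
\]
By \eqref{eq:unimodal}, $\Pb_{t'}(Y\geq a')\geq e^{-1-r}$. If $a'>0$, the third item of Lemma~\ref{l:tail} gives
\[
a'\varphi(t')\leq r\,m^-(t').
\]
This inequality is trivial if $a'\leq0$. Since $(1-\eta_0)a\leq a'+\eta_0m^-(t_*)$, $\varphi\leq\ell$ and $r\geq1$, we conclude that
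\[
(1-\eta_0)\,a\,\varphi(t')/r\leq m^-(t')+\eta_0\ell\,m^-(t_*).
\]
It remains to multiply by $p(t)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:goal}]
Fix $t'\in U'$. Integrate the inequality of Lemma~\ref{l:memory} over $t\in U'\cap(0,t')$ with respect to $\pi$, and sum over $i$. By \eqref{eq:basic} and Lemma~\ref{l:osc},
\begin{equation}\label{eq:summed}
(1-\eta_0)\int_{U'\cap(0,t')}\frac{\sum_im_i^+(t)\varphi_i(t')}{r(t,t')}\,d\pi(t)\leq\delta\big(S(t')+\eta_0\ell S(t_*)\big)\leq\big(1+\ell e^{-\ell^4}\big)\delta S(t').
\end{equation}
Define
\[
Q(t,t')=\frac1L+e\sum_i\frac{m_i^+(t)}{S(t)}\,p_i(t').
\]
By \eqref{eq:basic}, $\int Q(t,t')\,d\pi(t')\leq1/L+e\delta\leq4\ell^2/L$. The function $p\mapsto\log^+\frac1{ep+1/L}$ is convex, so
\[
\sum_im_i^+(t)\varphi_i(t')\geq S(t)\log^+\frac1{Q(t,t')}.
\]
Divide \eqref{eq:summed} by $S(t')$ and integrate over $t'\in U'$. This gives
\[
\iint_{t<t',\ t,t'\in U'}\frac{S(t)}{S(t')}\cdot\frac{\log^+(1/Q(t,t'))}{2+\omega(t')-\omega(t)}\,d\pi(t)\,d\pi(t')\leq\Big(1+\frac1\ell\Big)\delta .
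\]
All the hypotheses of Lemma~\ref{l:average} hold on $U'$, and \eqref{eq:goal} follows.
\end{proof}

\subsection{The upper bound}

We construct an $s$-concave measure made essentially of $k$ pieces of equal mass, together with $k$ half-spaces that cover the space. Each half-space will capture little more than one piece. The parameters are
\[
\eta=\frac{16}\ell,\qquad\eps=L^{-3},\qquad b_r=\frac{\log r+2\log\ell}{1-\eta},\qquad\Delta=\ell+\sum_{1\leq r\leq L}\frac{b_r}r,
\]
and
\[
k=\min\left\{n+1,\ \Big\lfloor\frac L{\Delta+5\ell}\Big\rfloor\right\}.
\]
Then $\ell^2/2\leq\Delta\leq\ell^2/2+C\ell\log\ell$ and $2\leq k\leq L$. It therefore suffices to prove that
\begin{equation}\label{eq:upper}
G(n,s)\leq\frac{1+C/\ell}k .
\end{equation}

\medskip
\noindent\emph{Step 1: the measure.} For $z\in[0,\infty)^k$, write $|z|_1=\sum_iz_i$ and $w(z)=\sum_iiz_i$. Let $\Sigma=\{\lambda\in[0,\infty)^k:|\lambda|_1=1\}$, and let $d\lambda$ be the Lebesgue measure in any $k-1$ of the coordinates. If $z=\rho\lambda$ with $\rho=|z|_1$, then $dz=\rho^{k-1}d\rho\,d\lambda$. For $1\leq j\leq k$, set
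\[
\Sigma_j=\{\lambda\in\Sigma:\lambda_i\leq\eps\text{ for all }i>j\},\qquad M_j=\int_{\Sigma_j}e^{\Delta w(\lambda)}d\lambda\geq\eps^{k-1}.
\]
Define $\infty=R_1>R_2>\dots>R_{k+1}=1$ by
\[
R_j^{-\alpha}=\frac{\sum_{l<j}M_l^{-1}}{\sum_{l\leq k}M_l^{-1}}.
\]
Let $\nu$ be the measure with density $|z|_1^{-(k+\alpha)}e^{\Delta w(z)/|z|_1}$ on the convex set
\[
\Omega=\{z\in[0,\infty)^k:|z|_1\geq1,\ z_i\leq\eps|z|_1+R_i\text{ for }2\leq i\leq k\}.
\]
This density equals $V^{-(k+\alpha)}$, where
\[
V(z)=|z|_1\exp\left(-\frac{\Delta\,w(z)}{(k+\alpha)|z|_1}\right).
\]
The function $V$ is convex on $\Omega$, being the perspective of an exponential composed with a linear map. So $\nu$ is $s$-concave. In the coordinates $(\rho,\lambda)$, it reads $\rho^{-\alpha-1}e^{\Delta w(\lambda)}d\rho\,d\lambda$.

The sets $\Omega_j=\{\rho\lambda:R_{j+1}\leq\rho<R_j,\ \lambda\in\Sigma_j\}$ are disjoint subsets of $\Omega$. They all have the same measure
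\[
M=\frac1{\alpha\sum_lM_l^{-1}}\geq\frac{\eps^k}{\alpha k}.
\]
Suppose $\rho\lambda\in\Omega\setminus\Omega_j$ and $R_{j+1}\leq\rho<R_j$. Then $\eps<\lambda_i\leq\eps+R_{j+1}/\rho$ for some $i>j$. For fixed $\rho$, such $\lambda$ form a set of measure at most $kR_{j+1}/\rho$. Since $w\leq k$ on $\Sigma$,
\[
\nu\Big(\Omega\setminus\bigcup_j\Omega_j\Big)\leq\sum_{j=1}^kke^{\Delta k}\int_{R_{j+1}}^\infty\frac{R_{j+1}}{\rho^2}\,d\rho=k^2e^{\Delta k}.
\]
By the choice of $k$, it follows that
\begin{equation}\label{eq:rest}
\frac1M\,\nu\Big(\Omega\setminus\bigcup_j\Omega_j\Big)\leq k^3e^{(\Delta+3\ell)k-L}\leq k^3e^{-2k\ell}\leq\frac1L .
\end{equation}

\medskip
\noindent\emph{Step 2: the pieces.} Let $\nu_j$ be the law of $\lambda$ under $\nu$ conditioned on $\Omega_j$. On $\Sigma$ we have $w(\lambda)=j+\sum_{i\neq j}(i-j)\lambda_i$. Hence, under $\nu_j$, the coordinates $(\lambda_i)_{i\neq j}$ are distributed as independent variables $(\xi_i)_{i\neq j}$ conditioned on $\sum_{i\neq j}\xi_i\leq1$. Here $\xi_i$ is exponential with rate $\Delta(j-i)$ for $i<j$, and $\xi_i\in[0,\eps]$ for $i>j$.

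Markov's inequality for $\exp(\frac\Delta2\sum_{i<j}\xi_i)$ gives
\[
\Pb\Big(\sum_{i\neq j}\xi_i>\eta\Big)\leq e^{-\Delta(\eta-k\eps)/2}\prod_{r=1}^{j-1}\frac{2r}{2r-1}\leq je^{-3\ell}\leq L^{-2}.
\]
We used $\Delta\geq\ell^2/2$, $\eta-k\eps\geq12/\ell$ and $\frac{2r}{2r-1}\leq\frac{r+1}r$. In particular, the conditioning increases probabilities by a factor at most $2$. Therefore
\begin{equation}\label{eq:pieces}
\nu_j\{\lambda_j<1-\eta\}\leq\frac2{L^2},\qquad\nu_j\Big\{\lambda_{j-r}\geq\frac{(1-\eta)b_r}{\Delta r}\Big\}\leq\frac2{r\ell^2}\quad(1\leq r<j).
\end{equation}

\medskip
\noindent\emph{Step 3: the half-spaces.} Define
\[
a_{ij}=\frac{b_{j-i}}{\Delta(j-i)}\quad(i<j),\qquad a_{ij}=2\eps\quad(i>j),\qquad a_{jj}=\sum_{i\neq j}a_{ij}.
\]
By the choice of $\Delta$, we have $a_{jj}\leq1-\ell/\Delta+2k\eps\leq1$. The linear functions
\[
Y_i(z)=a_{ii}z_i-\sum_{j\neq i}a_{ij}z_j
\]
satisfy $\sum_iY_i=0$.

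Let $\lambda\in\Sigma_j$ with $\lambda_j\geq1-\eta$, and let $i\neq j$. Then $Y_i(\lambda)\leq\lambda_i-(1-\eta)a_{ij}$. For $i>j$ this is negative. For $i<j$ it is negative outside the second event in \eqref{eq:pieces}, with $r=j-i$. Hence, for every $i$,
\[
\sum_{j=1}^k\nu_j\{Y_i\geq0\}\leq1+\frac{2k}{L^2}+\sum_{r=1}^k\frac2{r\ell^2}\leq1+\frac C\ell .
\]
Together with \eqref{eq:rest} and $\nu(\Omega)\geq kM$, this gives $\nu\{Y_i\geq0\}\leq\frac{1+C/\ell}k\,\nu(\Omega)$.

Let $\mu$ be the image of $\nu/\nu(\Omega)$ under $(Y_1,\dots,Y_k)$. It is an $s$-concave probability measure on the space $\{x\in\R^k:\sum_ix_i=0\}$. This space has dimension $k-1\leq n$, and we identify it with a subspace of $\R^n$. It is covered by the half-spaces $\{x_i\geq0\}$, each of measure at most $(1+C/\ell)/k$. So no point has larger depth. This proves \eqref{eq:upper}, and with it Theorem~\ref{t:main}. \qed

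\section{The Pareto measure}\label{sec:pareto}

Let $\xi_1,\xi_2,\dots$ be standard exponential variables, and let $\zeta$ have density $t^{\alpha-1}e^{-t}/\Gamma(\alpha)$ on $(0,\infty)$, all of them independent. The \emph{Pareto measure} $\mu_{n,\alpha}$ is the law of $(\xi_1,\dots,\xi_n)/\zeta$. Its density is proportional to $(1+x_1+\dots+x_n)^{-(n+\alpha)}$ on the positive orthant, so it is $s$-concave with $s=-1/\alpha$. We write $\bar x=\frac1n\sum_ix_i$ and $\bar\xi=\frac1n\sum_{i\leq n}\xi_i$. By the law of large numbers, $\bar\xi\to1$ as $n\to\infty$.

\begin{proof}[Proof of the sharpness in Theorem~\ref{t:escort}]
For $\mu=\mu_{n,\alpha}$, the function $\psi^q$ is proportional to the density of $\mu_{n,2}$. The barycenter of $\mu_{n,2}$ is $(1,\dots,1)$, so this point is $g_{\mu,s}$. It belongs to the half-space $\{\bar x\leq1\}$, whose measure is
\[
\Pb(\zeta\geq\bar\xi)\longrightarrow\Pb(\zeta\geq1)=\frac{\Gamma(\alpha,1)}{\Gamma(\alpha)}.\qedhere
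\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:threshold}]
For $-1\leq s\leq0$, Theorem~\ref{t:escort} gives $G(s)\geq G(-1)\geq1/e$. Conversely, consider the uniform measure on a simplex in $\R^n$. The $n+1$ half-spaces on which one barycentric coordinate is at least $1/(n+1)$ cover $\R^n$. Each has measure $(n/(n+1))^n$, which tends to $1/e$. So $G(s)=1/e$.

Now let $s=-1/\alpha$ with $\alpha\in(0,1)$; the case $s=-\infty$ follows by monotonicity. The function $\Lambda(t)=-\log\Pb(\zeta\geq t)$ satisfies
\[
\frac1{\Lambda'(t)}=\int_0^\infty(1+x/t)^{\alpha-1}e^{-x}dx .
\]
The right-hand side is strictly increasing in $t$, so $\Lambda$ is strictly concave. Since $\Lambda(\zeta)$ is a standard exponential variable and $\E\zeta=\alpha$, Jensen's inequality gives $\Lambda(\alpha)>1$. We may thus choose $\tau\in(0,\alpha)$ with $\Pb(\zeta\geq\tau)<1/e$. Next, choose $\eps\in(0,1)$ so small that $\eps\tau<\alpha\log(1+\eps)$. Consider the half-spaces
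\[
H_0=\{\bar x\leq1/\tau\},\qquad H_i=\{x_i\geq(1-\eps\tau)\bar x+\eps\}\quad(1\leq i\leq n).
\]
They cover $\R^n$: if $x\notin H_0$, then $(1-\eps\tau)\bar x+\eps<\bar x\leq\max_ix_i$. As $n\to\infty$,
\begin{align*}
\mu_{n,\alpha}(H_0)&=\Pb(\zeta\geq\tau\bar\xi)\longrightarrow\Pb(\zeta\geq\tau)<\frac1e,\\
\mu_{n,\alpha}(H_i)&=\Pb\big(\xi_1\geq(1-\eps\tau)\bar\xi+\eps\zeta\big)\longrightarrow e^{-1+\eps\tau}(1+\eps)^{-\alpha}<\frac1e .
\end{align*}
Hence $\Pi(\mu_{n,\alpha})<1/e$ for all large $n$.
\end{proof}

\end{document}
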